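# One contraction solves the wave equation driven by a Hölder sheet

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quer-Sardanyons and Tindel proved global existence and uniqueness for the one-dimensional nonlinear wave equation driven by a sheet with Hölder exponents above 1/2, and applied this to fractional noise. We give a short, self-contained proof. The solution is obtained on the whole domain from one application of the contraction principle, with no continuation of local solutions. The integrals need only the scalar one-parameter sewing lemma, and the noise estimate reduces to one homogeneous integral. The proof also gives a polynomial bound on the solution.

## 1. Introduction

### Setting

Consider

$$\partial_\tau^2Y-\partial_\xi^2Y=\sigma(Y)\dot X,\qquad Y(0,\cdot)=\partial_\tau Y(0,\cdot)=0.$$

As in [QT], use the coordinates $s=(\tau-\xi)/\sqrt2$, $t=(\tau+\xi)/\sqrt2$ and the mild formulation

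$$y(p)=\int_{K_p}\sigma(y)\,dx,\qquad K_{(s,t)}=\{(u,v):u\le s,\ v\le t,\ u+v\ge0\}.\tag{1}$$

We call the triangle $K_p$ a *cone*. The integral is zero when $s+t\le0$.

Rectangles are closed, with sides parallel to the axes. For $R=I\times J=[s,s']\times[t,t']$, put

$$\Delta_Rf=f(s',t')-f(s,t')-f(s',t)+f(s,t).$$

Let $D$ be a rectangle or a cone. The space $\mathcal C^{\gamma,\hat\gamma}(D)$ consists of the continuous functions $x$ with

$$[x]=[x]_{\gamma,\hat\gamma}=\sup_{R\subset D}\frac{|\Delta_Rx|}{|I|^\gamma|J|^{\hat\gamma}}<\infty.$$

Its subspace $\mathcal H^{\gamma,\hat\gamma}(D)$ consists of the functions that are also $\gamma$-Hölder in $s$ and $\hat\gamma$-Hölder in $t$, uniformly in the other variable.

Call $(f,x)$ a *Young pair* on $D$ if $f\in\mathcal H^{\kappa,\hat\kappa}(D)$ and $x\in\mathcal C^{\gamma,\hat\gamma}(D)$ for some exponents in $(0,1)$ with

$$\kappa+\gamma>1,\qquad\hat\kappa+\hat\gamma>1,\qquad\lambda:=\gamma+\hat\gamma>1.$$

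For such a pair, the integral over a rectangle is the limit of Riemann sums, and the integral over a cone is the limit of the integrals over inscribed staircases. Both limits are constructed in Section 2. A *solution* on a cone $K$ is a function $y$ such that $(y,x)$ is a Young pair on $K$ and (1) holds for all $p\in K$.

Throughout, $\sigma\in C^3(\mathbb R)$, and $\sigma,\sigma',\sigma'',\sigma'''$ are bounded.

### The theorems

**Theorem A.** *Let $K$ be a cone and $x\in\mathcal C^{\gamma,\hat\gamma}(K)$, with $\gamma,\hat\gamma\in(\frac12,1)$. Then (1) has exactly one solution $y$ on $K$, and $y(s,t)=O((s+t)^\lambda)$.*

*Extended by zero to the square $S$ whose upper right half is $K$, the solution belongs to $\mathcal H^{\gamma,\hat\gamma}(S)$. Its three Hölder constants are at most*

$$C(1+[x])^{1/(\lambda-1)},\tag{2}$$

*where $C$ depends only on $\sigma,\gamma,\hat\gamma$ and an upper bound for the size of $K$.*

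In particular, there is a unique solution in $\mathcal H^{\kappa,\hat\kappa}$ for all $\kappa\in(1-\gamma,\gamma]$ and $\hat\kappa\in(1-\hat\gamma,\hat\gamma]$. Since $\lambda>1$, it vanishes together with its gradient on the initial line.

Now fix $T>0$, $H\in(\frac12,1)$ and $\nu\in(0,1)$, and put

$$\theta=1+H-\nu/2\in(1,2).$$

The noise of [QT] is centred Gaussian, with covariance kernel $H(2H-1)|\tau-\tau'|^{2H-2}|\xi-\xi'|^{-\nu}$ on the strip $U=\{0\le\tau\le T\}$. In the coordinates $(s,t)$, for bounded Borel sets $A,A'$ and a constant $c>0$,

$$\mathbb E\,X(A)X(A')=c\int_{A\cap U}\int_{A'\cap U}\rho(p-p')\,dp'\,dp,\qquad\rho(a,b)=|a+b|^{2H-2}|a-b|^{-\nu}.\tag{3}$$

Let $x$ be the field that vanishes on the axes and satisfies $\Delta_Rx=X(R)$.

**Theorem B.** *The field $x$ has a continuous modification. Almost surely there is a unique function $y$, zero for $s+t\le0$, that solves (1) on every cone. It belongs to $\mathcal H^{\eta,\hat\eta}(R)$ for every rectangle $R$ and all $\eta,\hat\eta\in(0,1)$ with*

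$$\eta+\hat\eta<\theta,\qquad\max(\eta,\hat\eta)<\theta-\tfrac12.\tag{4}$$

*The corresponding Hölder constants have finite moments of all orders.*

Theorem B is the main theorem, Theorem 1.1, of [QT]. Theorem A is its deterministic form, Theorem 3.4 there. Three points about the printed statements need comment.

* **Exponents.** The second condition in (4) is automatic when $\theta\ge3/2$. It is missing from [QT, Theorem 1.1], but it is implicit in the proof, which takes $\gamma,\hat\gamma>\frac12$ with sum $\theta$. Section 5 shows that the conclusion is false whenever this condition fails. So Theorem B covers every pair of exponents for which the printed statement is true.
* **The coefficient.** Theorem 3.4 of [QT] is stated under a composition hypothesis (L). That hypothesis does not list boundedness of $\sigma$, but the proof there uses $\|\sigma\|_\infty$, and we need it too. We use $\sigma$ only through Lemma 4, whose conclusion is immediate from (L) for bounded $\sigma$.
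* **The domain.** In [QT] the domain is a bounded part of $U$. For (1) to make sense, it must contain the cones of its points. Theorem A applies on each of these cones, and the solutions agree on overlaps by uniqueness. Every rectangle or axis-parallel segment in the domain lies in one such cone, so the uniform bound (2) holds on the whole domain.

### Previous work and what is new

The proof in [QT] constructs the planar integral by deleting grid lines, a compactness argument and a separate identification of the limit. It then solves the equation in a thin band and continues the solution through a staircase of squares. Each square is cut into strips of width $1/n$, with an induction on the radii of invariant balls. Each strip is cut again to obtain contractions. The noise is estimated by a case analysis of fourfold integrals.

The integral is now well understood. See Towghi [To], the tensorised sewing map of Chouk and Gubinelli [CG], and Harang's multiparameter sewing lemma [Ha]. The closest later existence theorems are those of Harang [Ha] and of Bechtold, Harang and Rana [BHR]. They rest on the multiparameter sewing lemma and treat data on characteristic lines, so the cone and the noise (3) need further arguments. Related work on other equations includes [BR], [CCIT] and [CLO].

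The main new point here is the global contraction of Section 3. To my knowledge, earlier proofs of global existence all continue local solutions. The obstacle is that the Hölder norm of $\sigma(y)$ grows quadratically in that of $y$. We avoid it by measuring $y$ on the cells of an $N\times N$ grid. Each cell contributes a rectangular increment of order $N^{-\lambda}$, and the oscillation of $y$ on a cell involves only the cells in its row and column. That oscillation is therefore of order $N^{1-\lambda}$, which controls the quadratic term on all cells at once.

Two further simplifications are the treatment of cones by sewing along the initial line (Lemma 3) and the variance estimate (11).

The other tools are known, and we prove them for completeness. Lemma 1 is Young's argument [Yo] in the form given by Gubinelli [Gu] and by Feyel and de La Pradelle [FP]. Applying it once in each variable is the idea of [CG]. Lemma 4 is the usual composition estimate, as in [QT] and [BHR]. Exponential weights in fixed point arguments go back to Bielecki [Bi].

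## 2. Integration and composition

For a partition $P$ of an interval, write $|P|$ for its mesh and $\Sigma_PA=\sum_{[a,b]\in P}A(a,b)$. Constants $C$ in this section depend only on the exponents.

**Lemma 1 (sewing).** *Let $A(a,b)$ be real numbers defined for $a\le b$ in $I=[a_0,b_0]$. Suppose that, for some $\alpha>1$, the defect satisfies*

$$|A(a,c)-A(a,b)-A(b,c)|\le M(c-a)^\alpha\qquad(a\le b\le c).$$

*Then the sums $\Sigma_PA$ over partitions of $I$ have a limit $\Sigma A$ as $|P|\to0$. For every $P$,*

$$|\Sigma_PA-A(a_0,b_0)|\le CM|I|^\alpha,\qquad|\Sigma_PA-\Sigma A|\le CM|I|\,|P|^{\alpha-1}.$$

*Proof.* If $P$ has $n\ge2$ intervals, two adjacent ones have total length at most $2|I|/(n-1)$. Merging them changes the sum by at most $M(2|I|/(n-1))^\alpha$. Repeating this gives the first bound, since $\sum n^{-\alpha}<\infty$.

Applied to each interval of $P$, the first bound shows that refining $P$ changes the sum by at most $CM|I||P|^{\alpha-1}$. Comparing two partitions with a common refinement gives convergence and the second bound. ∎

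We use scale-invariant norms. Given $f\in\mathcal H^{\kappa,\hat\kappa}(R)$, rescale each variable so that $R$ becomes the unit square. Let $|f|_1,|f|_2,|f|_{12}$ be the Hölder constants of the rescaled function in $s$, in $t$, and for rectangular increments. Thus they are the original constants multiplied by $|I|^\kappa$, $|J|^{\hat\kappa}$ and $|I|^\kappa|J|^{\hat\kappa}$. Put

$$|f|_R=|f|_1+|f|_2+|f|_{12},\qquad\|f\|_R=\sup_R|f|+|f|_R.$$

Both quantities can only decrease when $R$ shrinks.

**Lemma 2 (rectangles).** *Let $(f,x)$ be a Young pair on $R=I\times J$. The Riemann sums $\sum f(s_i,t_j)\Delta_{[s_i,s_{i+1}]\times[t_j,t_{j+1}]}x$ converge as the mesh of the grid tends to zero. Their limit satisfies*

$$\Big|\int_Rf\,dx\Big|\le C[x]\,\|f\|_R\,|I|^\gamma|J|^{\hat\gamma}.$$

*Proof.* By scaling, assume $R=[0,1]^2$. For functions on $[0,1]$, let $\|u\|$ be the supremum norm plus the $\hat\kappa$-Hölder constant, and let $\langle v\rangle$ be the $\hat\gamma$-Hölder constant. For a bilinear form $G$, let $\|G\|$ be the least constant such that $|G(u,v)|\le\|G\|\,\|u\|\langle v\rangle$.

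The expression $u(a)(v(b)-v(a))$ has defect $(u(a)-u(b))(v(c)-v(b))$. By Lemma 1, the forms

$$B_{P'}(u,v)=\sum_{[a,b]\in P'}u(a)(v(b)-v(a))$$

converge to a form $B$ with $\|B\|\le C$, and $\|B_{P'}-B\|\to0$ as $|P'|\to0$.

Write $f_a=f(a,\cdot)$ and $x_a=x(a,\cdot)$. Then

$$\|f_b-f_a\|\le\|f\|_R(b-a)^\kappa,\qquad\langle x_b-x_a\rangle\le[x](b-a)^\gamma.$$

For any bounded form $G$, the expression $A_G(a,b)=G(f_a,x_b-x_a)$ has defect $G(f_a-f_b,x_c-x_b)$. By Lemma 1 again, $\Sigma_PA_G$ converges, and

$$|\Sigma_PA_G|\le C\|G\|\,\|f\|_R[x]\qquad\text{for all }P.$$

The Riemann sum over the grid $P\times P'$ equals $\Sigma_PA_B+\Sigma_PA_{B_{P'}-B}$. The first term converges and obeys the required bound. The second tends to zero as $|P'|\to0$, uniformly in $P$. ∎

As a limit of Riemann sums, the integral is linear in $f$, additive under subdivision of $R$, and independent of the choice of exponents.

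A translation along the line $s+t=0$ and a dilation reduce any cone to

$$K=K_{(1,0)},\qquad\text{the upper right half of }S=[0,1]\times[-1,0].$$

We use this normalisation through Section 3. For $p=(s,t)\in K$, define

$$Wf(p)=\int_{K_p}f\,dx=\lim_{|P|\to0}\sum_{[a,b]\in P}\int_{[a,b]\times[-a,t]}f\,dx,\tag{5}$$

where $P$ runs over partitions of $[-t,s]$. Set $Wf=0$ on the rest of $S$. The columns in (5) form a staircase inscribed in $K_p$. Dyadic partitions give the partial sums of the series in [QT, Example 3.3], so this is the integral used there.

**Lemma 3 (cones).** *Let $(f,x)$ be a Young pair on $K$. Then the limit (5) exists, $Wf\in\mathcal H^{\gamma,\hat\gamma}(S)$, and $Wf=O((s+t)^\lambda)$ on $K$. For every rectangle $R=I\times J\subset S$,*

$$|\Delta_RWf|\le C_0[x]\,|I|^\gamma|J|^{\hat\gamma}\sup_{R'\subset R\cap K}\|f\|_{R'},\tag{6}$$

*where $R'$ ranges over rectangles, an empty supremum is zero, and $C_0$ depends only on the exponents.*

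*Proof.* Write $\mu(R)=\int_Rf\,dx$ and $A_t(a,b)=\mu([a,b]\times[-a,t])$. For $-t\le a\le b\le c\le s$, the defect of $A_t$ is

$$-\mu([b,c]\times[-b,-a]).$$

This rectangle lies in $K_p$, and both its sides are at most $c-a$. By Lemma 2, we may apply Lemma 1 with $\alpha=\lambda$. Since $A_t(-t,s)=0$, the limit (5) exists and

$$|Wf(p)|\le C[x](s+t)^\lambda\sup_{R'\subset K_p}\|f\|_{R'}.\tag{7}$$

We first prove (6) in three special cases.

* If $R$ lies below the line $s+t=0$, then $\Delta_RWf=0$.
* Suppose $R=[s,s']\times[t,t']$ lies above the line. Then $\Delta_RWf$ is the limit of $\Sigma_P(A_{t'}-A_t)$ over partitions of $[s,s']$. Each of these sums equals $\mu(R)$, so Lemma 2 applies.
* Suppose $R$ is a square with a diagonal on the line. Then $Wf$ vanishes at three corners, and (7) applies at the fourth.

Any other rectangle meets the line in the diagonal of a square contained in it. Cutting along the sides of that square, extended, gives at most nine rectangles of the three types. This proves (6).

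Finally, $Wf$ vanishes on the left and bottom sides of $S$. Its horizontal and vertical increments are therefore rectangular increments, and (6) gives $Wf\in\mathcal H^{\gamma,\hat\gamma}(S)$. ∎

**Lemma 4 (composition).** *The map $y\mapsto\sigma(y)$ preserves $\mathcal H^{\kappa,\hat\kappa}(D)$. There is a constant $L=L(\sigma)$ such that, on every rectangle $R$, the bounds $|y|_R,|z|_R\le3$ imply*

$$\|\sigma(y)\|_R\le L,\qquad\|\sigma(y)-\sigma(z)\|_R\le L\|y-z\|_R.$$

*Proof.* Let $\varphi$ be $\sigma$ or $\sigma'$. We use the identity

$$\varphi(a)-\varphi(b)=(a-b)\int_0^1\varphi'(ra+(1-r)b)\,dr.$$

Put $a=y(s',t)$ and $b=y(s,t)$, and take an increment in $t$. The product rule for increments gives

$$|\varphi(y)|_{12}\le\|\varphi'\|_\infty|y|_{12}+\|\varphi''\|_\infty|y|_1|y|_2.$$

The same inequality holds for the unscaled constants on $D$. As $\sigma$ is Lipschitz, this proves the first assertion. It also gives

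$$\|\varphi(y)\|_R\le\|\varphi\|_\infty+3\|\varphi'\|_\infty+9\|\varphi''\|_\infty\qquad\text{if }|y|_R\le3.$$

With $\varphi=\sigma$, this is the first bound.

The product rule also gives $|fg|_i\le|f|_i\|g\|_\infty+\|f\|_\infty|g|_i$ for $i=1,2$, and

$$|fg|_{12}\le|f|_{12}\|g\|_\infty+|f|_1|g|_2+|f|_2|g|_1+\|f\|_\infty|g|_{12}.$$

Hence $\|fg\|_R\le\|f\|_R\|g\|_R$. Therefore

$$\|\sigma(y)-\sigma(z)\|_R\le\|y-z\|_R\sup_{0\le r\le1}\|\sigma'(ry+(1-r)z)\|_R,$$

and the case $\varphi=\sigma'$ gives the second bound. ∎

## 3. Proof of Theorem A

Take $\kappa=\hat\kappa=\frac12$ in the norms $|\cdot|_R$ and $\|\cdot\|_R$. Cut $S$ into square cells $Q_{ij}$ of side $1/N$, where $1\le i,j\le N$ are counted from the left and from the bottom. For a function $w$ on $S$ that vanishes on $\{s+t\le0\}$, put

$$m_{ij}(w)=\sup_{I\times J\subset Q_{ij}}\frac{|\Delta_{I\times J}w|}{\sqrt{|I||J|}}.$$

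**Two estimates.** The function $w$ vanishes on the left and bottom sides of $S$. So for two points $(s,t),(s',t)\in Q_{ij}$ with $s<s'$, summing down the column gives

$$|w(s',t)-w(s,t)|=|\Delta_{[s,s']\times[-1,t]}w|\le\sqrt{\frac{s'-s}{N}}\ \sum_{l\le j}m_{il}(w).$$

In the same way, a vertical increment is a sum along the row, and $w(s,t)=\Delta_{[0,s]\times[-1,t]}w$ is a sum over the cells below and to the left. Writing $m_{kl}=m_{kl}(w)$ and including the scaling factors, we get

$$|w|_{Q_{ij}}\le\frac1N\Big(\sum_{l\le j}m_{il}+\sum_{k\le i}m_{kj}+m_{ij}\Big),\qquad\|w\|_{Q_{ij}}\le\frac4N\sum_{k\le i,\ l\le j}m_{kl}.\tag{8}$$

Inside a cell, $|I|^\gamma|J|^{\hat\gamma}\le N^{1-\lambda}\sqrt{|I||J|}$. So for $f\in\mathcal H^{1/2,1/2}(S)$, estimate (6) gives

$$m_{ij}(Wf)\le C_0[x]N^{1-\lambda}\|f\|_{Q_{ij}}.\tag{9}$$

**Existence.** Since $\lambda>1$, every sufficiently large $N$ satisfies

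$$N\ge32,\qquad C_0L[x]N^{1-\lambda}\le1.\tag{10}$$

Fix such an $N$. Let $\mathcal B_N$ be the set of functions $y$ on $S$ that vanish on $\{s+t\le0\}$ and have $m_{ij}(y)\le1$ for all $i,j$. Give it the metric

$$d(y,z)=\max_{i,j}2^{-i-j}m_{ij}(y-z).$$

By (8), $\mathcal B_N\subset\mathcal H^{1/2,1/2}(S)$, and $d$-Cauchy sequences converge uniformly. Each $m_{ij}$ is lower semicontinuous under uniform convergence, so $\mathcal B_N$ is complete.

Put $\Gamma y=W\sigma(y)$, and let $y,z\in\mathcal B_N$. By (8), $|y|_{Q_{ij}},|z|_{Q_{ij}}\le3$, so Lemma 4 applies on every cell. With (9) and (10), it gives

$$m_{ij}(\Gamma y)\le1.$$

It also gives, using (8),

$$m_{ij}(\Gamma y-\Gamma z)\le\|y-z\|_{Q_{ij}}\le\frac4N\sum_{k\le i,\ l\le j}2^{k+l}\,d(y,z)\le\frac{16}{N}\,2^{i+j}\,d(y,z).$$

Thus $\Gamma$ maps $\mathcal B_N$ into itself, and $d(\Gamma y,\Gamma z)\le\frac12d(y,z)$. Its unique fixed point $y$ solves (1) on all of $K$. By Lemma 3, $y\in\mathcal H^{\gamma,\hat\gamma}(S)$ and $y=O((s+t)^\lambda)$.

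**Uniqueness.** Let $z$ be any solution, extended by zero. Let $(\kappa',\hat\kappa')$ and $(\gamma',\hat\gamma')$ be exponents for which $(z,x)$ is a Young pair. By Lemmas 3 and 4, $z=W\sigma(z)$ lies in $\mathcal H^{\gamma',\hat\gamma'}(K)$ as well as in $\mathcal H^{\kappa',\hat\kappa'}(K)$. Taking the geometric mean of the two bounds on each increment gives $z\in\mathcal H^{1/2,1/2}(K)$.

Lemma 3 now applies with the exponents $\gamma,\hat\gamma$ and gives $z\in\mathcal H^{\gamma,\hat\gamma}(S)$. Hence

$$m_{ij}(z)\le[z]_{\gamma,\hat\gamma}N^{1-\lambda}\le1\qquad\text{for all large }N.$$

Any two solutions are therefore fixed points of $\Gamma$ in a common $\mathcal B_N$ with $N$ satisfying (10). So they are equal.

**The bound (2).** The grid cuts a rectangle $I\times J$ into pieces $I_i\times J_j$. By (6) and Lemma 4, the increment of $y$ on a piece is at most $C_0L[x]|I_i|^\gamma|J_j|^{\hat\gamma}$. By concavity, $\sum_i|I_i|^\gamma\le N^{1-\gamma}|I|^\gamma$, and likewise for $J$. Thus

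$$[y]_{\gamma,\hat\gamma}\le C_0L[x]N^{2-\lambda}\qquad\text{on }S.$$

For a cone of side $\ell$, normalisation multiplies both $[x]$ and $[y]$ by $\ell^\lambda$. The last inequality is unchanged, and (10) can be met with $N\le C(1+\ell^\lambda[x])^{1/(\lambda-1)}$. This proves (2) for the rectangular constant. The other two constants follow because $y$ vanishes on the left and bottom sides of $S$. ∎

## 4. Proof of Theorem B

Call $(\gamma,\hat\gamma)\in(\frac12,1)^2$ *admissible* if $\gamma+\hat\gamma<\theta$. Such pairs exist because $\theta>1$. Fix one, and fix an integer $n\ge1$.

**Variance.** Let $R=I\times J\subset[-n,n]^2$. If $|a|\le|I|$, then $|I|\le|I|^{2\gamma}|a|^{1-2\gamma}$, and likewise for $J$. Since $\rho\ge0$, formula (3) gives

$$\begin{aligned}\mathbb E\,X(R)^2&\le c\,|I||J|\int_{|a|\le|I|,\ |b|\le|J|}\rho(a,b)\,da\,db\\&\le c\,|I|^{2\gamma}|J|^{2\hat\gamma}\int_{[-2n,2n]^2}|a|^{1-2\gamma}|b|^{1-2\hat\gamma}|a+b|^{2H-2}|a-b|^{-\nu}\,da\,db.\end{aligned}\tag{11}$$

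The last integral is finite, as one sees in polar coordinates. The integrand is homogeneous of degree $2(\theta-\gamma-\hat\gamma)-2>-2$. On the unit circle, its four factors are singular at different points, each with exponent greater than $-1$.

**Paths.** We use Kolmogorov's chaining argument. Choose $\varepsilon>0$ so that $(\gamma+\varepsilon,\hat\gamma+\varepsilon)$ is admissible. Let

$$Z=\sup_{I,J}\frac{|X(I\times J)|}{|I|^\gamma|J|^{\hat\gamma}},$$

where $I,J$ range over the dyadic subintervals of $[-n,n]$. Bound $Z^q$ by the sum of the $q$-th powers, and apply (11) with the larger exponents. Since the variables are Gaussian,

$$\mathbb E\,Z^q\le C_q\sum_{i,j\ge0}2^{(i+j)(1-q\varepsilon)}<\infty\qquad(q>1/\varepsilon).$$

An interval with dyadic endpoints is a non-overlapping union of dyadic intervals, with at most two of each length. Summing two geometric series gives

$$|\Delta_{I\times J}x|\le CZ|I|^\gamma|J|^{\hat\gamma}$$

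for all rectangles with dyadic corners. As $x$ vanishes on the axes, it is uniformly continuous on the dyadic points. Its continuous extension satisfies $[x]_{\gamma,\hat\gamma}\le CZ$. This extension is a modification of $x$, because (11) makes $x$ continuous in $L^2$.

Continuous modifications agree almost surely. So, outside one null set, these conclusions hold for all $n$ and all rational admissible pairs.

**Conclusion.** Apply Theorem A to the cones $K_{(n,n)}$, whose squares are $[-n,n]^2$. By uniqueness, the solutions are restrictions of one function $y$, which does not depend on the admissible pair.

If (4) holds, then

$$\max(\eta,\tfrac12)+\max(\hat\eta,\tfrac12)<\theta.$$

So there is a rational admissible pair with $\gamma>\eta$ and $\hat\gamma>\hat\eta$. Hence $y\in\mathcal H^{\eta,\hat\eta}(R)$ for every rectangle $R$.

The iterates $\Gamma^k0$ are measurable, being limits of Riemann sums. They do not depend on $N$, and they converge to $y$. Thus $y$ is a random field. The moment bounds follow from (2) and the moments of $Z$. ∎

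## 5. The second condition in (4) is necessary

This section is not used in the proofs above. The threshold $\theta-\frac12=(2H+1-\nu)/2$ is the known Hölder exponent for additive noise; see Clarke De la Cerda and Tudor [CT]. We give a direct argument in our coordinates.

**Proposition.** *Let $\sigma\equiv1$ and $\eta,\hat\eta\in(0,1)$, with $\max(\eta,\hat\eta)\ge\theta-\frac12$. Let $R$ be a rectangle with the origin in its interior. Then almost surely $y\notin\mathcal H^{\eta,\hat\eta}(R)$.*

*Proof.* By symmetry, assume $\theta-\frac12\le\eta<1$. By (5) and dominated convergence in (3), $y(p)=X(K_p)$ almost surely. Fix $r>0$ with $[0,r]^2\subset R\cap U$. For $0<h\le r$, put

$$V_h=y(h,r)-y(0,r)=X(A_h),\qquad A_h=\{0<u\le h,\ -u\le v\le r\}.$$

The set $A_h$ contains $\lfloor r/h\rfloor$ disjoint open squares of side $h$. By homogeneity, the noise of each has variance $c_1h^{2\theta}$. All covariances are nonnegative, so

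$$\mathbb E\,V_h^2\ge c_2h^{2\theta-1}$$

with $c_2>0$.

On the other hand, $\rho$ is locally integrable and $A_{h'}$ has area at most $2rh'$, so $\mathbb E\,V_hV_{h'}\le Ch'$. Since $\theta-\frac12<1$, the correlation of $V_h$ and $V_{h'}$ tends to zero as $h'\to0$ with $h$ fixed. We can therefore choose $h_k\downarrow0$ so that the standard Gaussians $G_k=V_{h_k}/\|V_{h_k}\|_{L^2}$ have pairwise correlations at most $\frac12$.

Slepian's inequality [Sl] says that, for a centred Gaussian vector with unit variances, the probability that every coordinate is at most $M$ does not decrease when the correlations increase. With independent standard Gaussians $g_0,g_1,\dots$, it gives

$$\mathbb P\Big(\sup_{k\ge1}G_k\le M\Big)\le\mathbb P\Big(\sup_{k\ge1}\frac{g_0+g_k}{\sqrt2}\le M\Big)=0\qquad\text{for every }M.$$

Hence $\sup_kV_{h_k}/h_k^{\theta-1/2}=\infty$ almost surely, and $y(\cdot,r)$ is not $\eta$-Hölder. ∎
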